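# A Zariski dense representation of $F_2$ with unipotent primitive elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platonov and Potapchik conjectured that a complex linear representation of a free group has unipotent image whenever it takes all primitive elements to unipotent matrices. We disprove this conjecture. The free group of rank two has a representation with this property whose image is Zariski dense in $\mathrm{SL}_9(\mathbb C)$.

## 1. Introduction

Let $F_n$, $n\ge 2$, be the free group with basis $x_1,\dots,x_n$. We call a representation $\rho:F_n\to \mathrm{GL}_d(\mathbb C)$ *primitively unipotent* if $\rho(p)$ is unipotent for every primitive element $p$.

By Kolchin's theorem, a linear group consisting of unipotent matrices is conjugate to a unitriangular group. Platonov and Potapchik [9] conjectured that it is enough to test the primitive elements, that is, that every primitively unipotent representation has unipotent image. They proved this when the Jordan blocks are small. The case of $F_2$ was then verified in low dimensions (see [10]), and Avni and Gelander [1] have recently announced further criteria for unipotence. As far as we know, no counterexample has been found in any rank. We give one in rank two.

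Let
$$B_4=\langle s_1,s_2,s_3\mid s_1s_2s_1=s_2s_1s_2,\ s_2s_3s_2=s_3s_2s_3,\ s_1s_3=s_3s_1\rangle$$
be the braid group, and define $\phi:F_2\to B_4$ by
$$\phi(x_1)=s_1s_3^{-1},\qquad \phi(x_2)=(s_1s_2)\,\phi(x_1)^{-1}(s_1s_2)^{-1}.$$
A primitively unipotent representation is *isolated* if all primitively unipotent representations sufficiently close to it are conjugate to it.

**Theorem.**

(a) *There is a representation $\rho:F_2\to \mathrm{SL}_9(\mathbb C)$ with Zariski dense image such that $(\rho(p)-1)^5=0$ for every primitive element $p$. Its matrix entries can be taken to be algebraic integers.*

(b) *If $\beta$ is a complex representation of $B_4$ in which $s_1,s_2,s_3$ are unipotent, then $\beta\phi$ is primitively unipotent. Every irreducible isolated primitively unipotent representation of $F_2$ has this form.*

Adding trivial summands, we see that the conjecture fails for $F_2$ in every dimension $d\ge 9$. We do not claim that $9$ is the least such dimension, and we do not decide the question for ranks $n\ge3$.

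The proof of the second assertion of (b) adapts an idea from the work of Ivanov [5] and Lee [6] on primitivity preserving endomorphisms. There, test words containing long powers of $x_1$ turn a hypothesis on all primitive elements into symmetries of the target group. These symmetries are Whitehead automorphisms that fix $x_1$ and multiply the image of another generator by $x_1^{\pm1}$, on the left or on the right (see formula (2) and Step E of [6]). When the target is a matrix group, long powers produce unipotent matrices that act in the same way; this is our Step F. Step A goes in the opposite direction, and we build the example by finding the symmetries first.

In Steps B–C we find them in a quotient of the group ring of $B_4$, using the following result.

**Lemma** (Broué–Malle [2], Marin [8]). *For $m=3,4$, the quotient of the group ring $\mathbb Z[a,b,c^{\pm1}]B_m$ by the relations $s_i^3=as_i^2+bs_i+c$ is a free $\mathbb Z[a,b,c^{\pm1}]$-module, of rank $24$ and $648$ respectively.*

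We need only the one-parameter family of relations
$$s_i^3-ks_i^2+ks_i-1=0, \tag{1}$$
and we write $H_m(k)$ for the resulting algebra. Relation (1) reads $s_i^3=1$ at $k=0$ and $(s_i-1)^3=0$ at $k=3$. We carry a module from $k=0$ to $k=3$ while the centre of $B_4$ keeps acting by a primitive cube root of unity. In Steps D–E this root of unity forces the image to be dense.

The relation between $B_4$ and $\operatorname{Aut}F_2$ is due to Dyer, Formanek and Grossman [4]. Chen, Lubotzky and Tiep [3] used it, with the Burau representation, to construct characteristic quotients of $F_2$. The nine-dimensional modules of the generic cubic algebra are also known [2, 8], and Steps B–C derive the one property of them that we need. Our contribution is to study such a module at the unipotent parameter and apply it to the conjecture.

Throughout, $\omega=e^{2\pi i/3}$, and $z=(s_1s_2s_3)^4$ is the generator of the centre of $B_4$. Modules are over $\mathbb C$ unless another ring is named.

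## 2. Proof of the Theorem

### Step A

Consider the Whitehead automorphisms of $F_2$ given by
$$\gamma_1:(x_1,x_2)\mapsto(x_1,\,x_1x_2),\qquad \gamma_2:(x_1,x_2)\mapsto(x_2^{-1}x_1,\,x_2),\qquad \gamma_3:(x_1,x_2)\mapsto(x_1,\,x_2x_1).$$

**Claim 1.** *We have $\phi(\gamma_i(w))=s_i\phi(w)s_i^{-1}$ for all $w\in F_2$ and $i=1,2,3$.*

*Proof of Claim 1.* Put $X=\phi(x_1)$, $Y=\phi(x_2)$ and $Y_0=s_2X^{-1}s_2^{-1}$. Both $s_1$ and $s_3$ commute with $X$. The braid relations give
$$Y=s_1Y_0s_1^{-1}=s_1s_2s_3\,(s_1^{-1}s_2^{-1}s_1^{-1})=s_1(s_2s_3s_2^{-1})s_1^{-1}s_2^{-1}=s_1s_3^{-1}\,s_2s_3s_1^{-1}s_2^{-1}=XY_0 .$$
Hence $s_1Ys_1^{-1}=X\,s_1Y_0s_1^{-1}=XY$. Since $s_3=X^{-1}s_1$, it follows that $s_3Ys_3^{-1}=YX$.

Next, $s_2Xs_2^{-1}=Y_0^{-1}=Y^{-1}X$. Finally, $s_2(s_1s_2)=(s_1s_2)s_1$ and $s_1$ commutes with $X$, so $s_2Ys_2^{-1}=Y$. $\square$

In particular, $\phi(F_2)$ is normal in $B_4$.

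**Claim 2.** *If $p\in F_2$ is primitive, then $\phi(p)$ is conjugate in $B_4$ to $s_1s_3^{-1}$.*

*Proof of Claim 2.* Write $p=\alpha(x_1)$ with $\alpha\in\operatorname{Aut}F_2$. After precomposing with $x_2\mapsto x_2^{-1}$ if necessary, $\alpha$ acts on $\mathbb Z^2$ with determinant $1$.

The matrices of $\gamma_1$ and $\gamma_2$ generate $\mathrm{SL}_2(\mathbb Z)$. By Nielsen's theorem, an automorphism of $F_2$ acting trivially on $\mathbb Z^2$ is inner [7, Proposition I.4.5]. So $p$ is conjugate in $F_2$ to $\gamma(x_1)$ for some $\gamma\in\langle\gamma_1,\gamma_2\rangle$. Now apply Claim 1. $\square$

Suppose that $\beta(s_1)=1+u$ and $\beta(s_3)=1+v$ with $u,v$ nilpotent. These matrices commute, and
$$\beta(s_1s_3^{-1})-1=(u-v)(1+v)^{-1}$$
is nilpotent. By Claim 2, this proves the first assertion of (b). Moreover, $u^3=v^3=0$ implies $(u-v)^5=0$. Thus:
$$\text{if }(\beta(s_i)-1)^3=0\text{ for all }i,\text{ then }(\beta\phi(p)-1)^5=0\text{ for all primitive }p. \tag{2}$$

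### Step B

We construct a module for the parameter $k=0$.

Let $V=\mathbb C^3$. Let $P_1,P_2,P_3$ be the orthogonal projections onto the lines spanned by $(1,0,0)$, $(1,1,1)$, $(0,0,1)$. Put $\theta=\omega-1$ and let $s_i$ act as $1+\theta P_i$. These matrices have order $3$, and $s_1$ commutes with $s_3$.

For $|i-j|=1$ we have $P_iP_jP_i=\frac13P_i$. Since $1+\theta+\theta^2/3=0$, we get
$$s_is_js_i=1+\theta(P_i+P_j)+\theta^2(P_iP_j+P_jP_i).$$
This is symmetric in $i$ and $j$, so $V$ is a $B_4$-module.

The subgroup $\phi(F_2)$ acts irreducibly on $V$. Indeed, $X$ acts as $\operatorname{diag}(\omega,1,\omega^2)$, so an invariant subspace is a coordinate subspace. If it is nonzero, it contains an eigenvector of $Y_0=s_2X^{-1}s_2^{-1}$. Such an eigenvector is a multiple of a column of $s_2$ and has no zero coordinate. The subspace is therefore $V$.

It follows that $z$ acts on $V$ as a scalar. The element $s_2s_1s_3$ is conjugate to $s_1s_2s_3$, and it multiplies the vector $(1,0,-1)$ by $\omega$. So this scalar is $\omega^4=\omega$.

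Next, let $g,h$ be distinct conjugate $3$-cycles in the alternating group $A_4$. They generate $A_4$. We have $(gh)^3=1$, and $ghg$ lies in the Klein four-group, so $ghg=hgh$. Hence $s_1,s_3\mapsto g$, $s_2\mapsto h$ defines an epimorphism $B_4\to A_4$. It kills $\phi(F_2)$, and it kills $z$ because $A_4$ has trivial centre. Let $V'$ be the pullback of the three-dimensional simple $A_4$-module. The eigenvalues of $s_1$ on $V'$ are $1,\omega,\omega^2$.

**Claim 3.** *The module $E=V\otimes V'$ is a simple $H_4(0)$-module of dimension $9$. On it $z$ acts as $\omega$, and $s_1$ has each of the eigenvalues $1,\omega,\omega^2$ with multiplicity $3$.*

*Proof of Claim 3.* The group $\phi(F_2)$ acts irreducibly on $V$ and trivially on $V'$. So every submodule of $E$ has the form $V\otimes U$ for a submodule $U$ of $V'$, and $E$ is simple. The other assertions follow from the descriptions of $V$ and $V'$. $\square$

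### Step C

**Claim 4.** *There is a $B_4$-module $M$ of dimension $9$ on which $(s_i-1)^3=0$ and $z=\omega$.*

*Proof of Claim 4.* Let $H$ be the algebra $H_4(k)$ over the polynomial ring $\mathbb C[k]$. By the Lemma, $H$ is free of finite rank over $\mathbb C[k]$. Its reduction $H/kH$ is the group algebra of the group obtained from $B_4$ by imposing $s_i^3=1$. That group is therefore finite, and $H/kH$ is semisimple.

*Lifting $E$.* Put $R=\mathbb C[[k]]$ and $\widehat H=H\otimes_{\mathbb C[k]}R$. Choose an idempotent $e\in H/kH$ with $(H/kH)e\cong E$, and lift it to an idempotent $\hat e\in\widehat H$. Then $\widehat E=\widehat H\hat e$ is a direct summand of a free $R$-module. So it is free of rank $9$, with reduction $E$.

By Burnside's theorem and Nakayama's lemma, $\widehat H\to\operatorname{End}_R\widehat E$ is onto. Hence $z$ acts on $\widehat E$ as a scalar $\lambda\in R$, and $\lambda\equiv\omega \pmod k$.

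The polynomial $T^3-kT^2+kT-1$ has three roots in $R$. They are congruent to $1,\omega,\omega^2$ modulo $k$, and their product is $1$. So $\widehat E$ is the direct sum of three eigenmodules of $s_1$, each of rank $3$ by Claim 3. Thus $\det s_1=1$ on $\widehat E$. The $s_i$ are conjugate, so $\lambda^9=\det z=1$. It follows that $\lambda$ is constant, that is, $\lambda=\omega$.

*Specializing at $k=3$.* Let $L$ be an algebraic closure of $\mathbb C((k))$, and let $\overline K\subset L$ be the algebraic closure of $\mathbb C(k)$. The module $\widehat E\otimes_R L$ is simple. Since $H\otimes\overline K$ is a finite-dimensional algebra over an algebraically closed field, this module is defined over $\overline K$. Hence it is defined over a finite extension $K$ of $\mathbb C(k)$. Call the resulting module $E_K$.

Choose a discrete valuation ring $\mathcal O$ of $K$ lying over the prime $(k-3)$ of $\mathbb C[k]$. Its residue field is $\mathbb C$. Because $H$ is a finite $\mathbb C[k]$-module, a $K$-basis of $E_K$ generates an $H\otimes\mathcal O$-submodule which is free of rank $9$ over $\mathcal O$. Let $M$ be its reduction modulo the maximal ideal. On $M$, relation (1) holds with $k=3$, and $z$ acts as $\omega$. $\square$

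### Step D

**Claim 5.** *Let $N$ be a simple three-dimensional $B_4$-module on which the $s_i$ are unipotent. Then $z$ acts trivially on $N$.*

*Proof of Claim 5.* The matrices $s_i-1$ are nonzero and have the same rank.

*Case* (i): *the rank is $1$.* Write $s_i(v)=v+f_i(v)v_i$, where $f_i$ is a linear form with $f_i(v_i)=0$. The span of the $v_i$ and the common kernel of the $f_i$ are submodules. So the $v_i$ form a basis of $N$, the $f_i$ form a basis of its dual, and the matrix $(f_i(v_j))$ is invertible.

The relation $s_1s_3=s_3s_1$ and the independence of $v_1,v_3$ give $f_1(v_3)=f_3(v_1)=0$. Then the first and third rows of this matrix vanish outside the second column, a contradiction. So this case does not occur.

*Case* (ii): *the rank is $2$.* Now $s_1$ is a single Jordan block, and its centralizer is the commutative algebra $\mathbb C[s_1]$. This algebra contains $s_3$ and $c=(s_1s_2)^3$, the central element of $\langle s_1,s_2\rangle$. In particular, $c$ has a single eigenvalue $\mu$. The standard braid identities
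$$c=s_1^2\,(s_2s_1^2s_2),\qquad z=c\,s_3\,(s_2s_1^2s_2)\,s_3$$
show that $z$ acts as $c^2s_3^2s_1^{-2}$. Since $z$ is a scalar, it equals $\mu^2$. It remains to prove that $\mu=1$.

If $\langle s_1,s_2\rangle$ acts reducibly, it has a one-dimensional composition factor. The action on this factor is trivial, so $\mu=1$.

Suppose it acts irreducibly. It is generated by $A=s_1s_2s_1$ and $B=s_1s_2$, and $A^2=B^3=c=\mu$. Both $A$ and $B$ are diagonalizable, and $A$ has an eigenspace of dimension at least $2$. If $B$ had one too, $A$ and $B$ would have a common eigenvector. So the eigenvalues of $B$ are the three cube roots of $\mu$, and $\mu=\det B=1$. $\square$

Let $N$ be a composition factor of $M$. The $s_i$ have determinant $1$ on $N$, so $\omega^{\dim N}=\det z=1$. Thus $\dim N$ is divisible by $3$, and $\dim N\neq3$ by Claim 5. Since $\dim M=9$, we conclude that *$M$ is simple*.

### Step E

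Let $\beta$ be the representation of $B_4$ on $M$, and let $G$ be the Zariski closure of its image.

**Claim 6.** $G=\mathrm{SL}(M)$.

*Proof of Claim 6.* The group $\beta(B_4)$ is generated by unipotent elements, so $G$ is connected and lies in $\mathrm{SL}(M)$. It acts irreducibly, so it is semisimple. It also contains the scalar $\omega$.

*Case* (i): *$G$ is not almost simple.* Then $M=M'\otimes M''$ with $\dim M'=\dim M''=3$, and $G$ lies in the image of $\mathrm{SL}(M')\times\mathrm{SL}(M'')$. Each unipotent element of this image has exactly one unipotent preimage. Lift each $\beta(s_i)$ in this way.

The defining relations of $B_4$ can be written as
$$(s_is_{i+1})s_i(s_is_{i+1})^{-1}=s_{i+1},\qquad s_3s_1s_3^{-1}=s_1. \tag{3}$$
When the lifts are substituted, both sides of each relation are unipotent and have the same image. So the lifts satisfy (3).

Thus $M'$ and $M''$ are $B_4$-modules with unipotent generators, and they are simple because $M$ is. By Claim 5, $z$ acts trivially on both, hence on $M$. This is a contradiction.

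*Case* (ii): *$G$ is almost simple.* By the Weyl dimension formula, the connected almost simple irreducible subgroups of $\mathrm{SL}_9$ are, up to conjugacy, $\mathrm{SL}_9$, $\mathrm{SO}_9$, and the image of $\mathrm{SL}_2$ in its eighth symmetric power. The last two preserve a nondegenerate bilinear form, so they do not contain the scalar $\omega$. Hence $G=\mathrm{SL}(M)$. $\square$

Put $\rho=\beta\phi$. By (2), we have $(\rho(p)-1)^5=0$ for every primitive $p$.

The Zariski closure of $\rho(F_2)$ is connected, because $\rho(x_1)$ and $\rho(x_2)$ are unipotent. It is normal in $G$ by Claim 1. So it is either trivial or equal to $\mathrm{SL}(M)$.

If it were trivial, then $\beta(s_1)=\beta(s_3)$, and $M$ would be a simple module over $H_3(3)$. By Burnside's theorem, the complex algebra $H_3(3)$ would then have dimension at least $81$. Its dimension is $24$ by the Lemma. Therefore $\rho(F_2)$ is Zariski dense in $\mathrm{SL}_9(\mathbb C)$.

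Finally, the Lemma shows that the integral form of $H_4(3)$ is a finitely generated abelian group. Hence the simple module $M$ is defined over a number field and has an invariant lattice over its ring of integers. This lattice becomes free after a finite extension of the field. Part (a) is proved.

### Step F

It remains to prove the second assertion of (b). Let $\rho:F_2\to\mathrm{GL}_d(\mathbb C)$ now be any irreducible isolated primitively unipotent representation. Put $X=\rho(x_1)$ and $Y=\rho(x_2)$.

**Claim 7.** *There are unipotent matrices $S_1,S_2,S_3$ such that $S_1S_3^{-1}=X$ and $S_i\rho(w)S_i^{-1}=\rho(\gamma_i(w))$ for all $w\in F_2$.*

*Proof of Claim 7.* For every primitive word $p$ and every integer $r$, the test word $p(x_1,x_1^rx_2)=\gamma_1^r(p)$ is primitive. So $p(X,X^rY)$ is unipotent.

Since $X$ is unipotent, $X^t=\exp(t\log X)$ is a polynomial in $t$. The coefficients of the characteristic polynomial of $p(X,X^tY)$ are therefore polynomials in $t$. They are constant on $\mathbb Z$, hence constant. Thus the pair $(X,X^tY)$ defines a primitively unipotent representation for every $t\in\mathbb C$.

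Consider the algebraic group
$$\Gamma=\{(g,t)\in\mathrm{PGL}_d(\mathbb C)\times\mathbb C:\ gXg^{-1}=X,\ gYg^{-1}=X^tY\}.$$
Its projection to $\mathbb C$ is injective by Schur's lemma. Because $\rho$ is isolated, the image contains a neighbourhood of $0$, so the projection is onto. Hence $\Gamma$ is isomorphic to the additive group, and its elements are unipotent. Let $S_1$ be the unipotent matrix representing the element with $t=1$.

The same argument, applied to the pairs $(Y^{-t}X,Y)$, gives $S_2$. Put $S_3=X^{-1}S_1$. It is a product of commuting unipotent matrices, it commutes with $X$, and it conjugates $Y$ to $YX$. $\square$

The automorphisms $\gamma_i$ satisfy the braid relations. Indeed, $\gamma_1$ and $\gamma_3$ commute, and direct substitution gives
$$\begin{aligned}
\gamma_1\gamma_2\gamma_1=\gamma_2\gamma_1\gamma_2&:(x_1,x_2)\mapsto(x_2^{-1},\ x_2^{-1}x_1x_2),\\
\gamma_3\gamma_2\gamma_3=\gamma_2\gamma_3\gamma_2&:(x_1,x_2)\mapsto(x_1^{-1}x_2^{-1}x_1,\ x_1).
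\end{aligned}$$
By Schur's lemma, the $S_i$ satisfy the relations (3) up to scalar factors. Both sides of each relation are unipotent, so these factors equal $1$. Hence $s_i\mapsto S_i$ defines a representation $\beta$ of $B_4$.

We have $\beta\phi(x_1)=S_1S_3^{-1}=X$. Since $\gamma_1\gamma_2(x_1^{-1})=x_2$, we also have
$$\beta\phi(x_2)=(S_1S_2)X^{-1}(S_1S_2)^{-1}=Y.$$
Thus $\rho=\beta\phi$, and both parts of the Theorem are established. $\square$
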